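\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\dist}{dist}
\def\Xint#1{\mathchoice{\XXint\displaystyle\textstyle{#1}}{\XXint\textstyle\scriptstyle{#1}}{\XXint\scriptstyle\scriptscriptstyle{#1}}{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}

\begin{document}

\title[Mean-value formulas for non-smooth solutions]{Asymptotic Mean-Value Formulas for Non-Smooth Solutions of Second-Order Elliptic Equations}
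\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mean-value formulas, viscosity solutions, Hessian equations, Nikodym maximal function}

\begin{abstract}
We remove the $C^2$ assumption from the asymptotic mean-value formula of Blanc, Charro, Manfredi, and Rossi for an infimum of linear elliptic operators. When the operator depends only on the eigenvalues of the Hessian, every viscosity solution satisfies the formula at almost every point, with no boundedness, continuity, or uniform ellipticity hypothesis on the operator. The formula also holds almost everywhere for all $k$-convex functions. For general operators the statement about solutions is false: with a compact set of coefficients in dimension twelve, it fails on a set of positive measure.
\end{abstract}

\maketitle

\section{Introduction}

A subharmonic function may be very irregular, and yet at almost every point the limit
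\[
\lim_{\eps\to0}\frac{2(n+2)}{\eps^2}\Big(\dashint_{B_\eps(x)}u(y)\,dy-u(x)\Big)
\]
exists and equals the density of the absolutely continuous part of $\Delta u$. We investigate whether nonlinear mean-value formulas tolerate the same lack of smoothness.

Let $\Omega\subset\R^n$ be open and let $\A$ be a set of symmetric positive semi-definite matrices. Define
\[
F(M)=\inf_{A\in\A}\tr(A^tMA),\qquad \Gamma_\A=\{M\in S^n(\R):F(M)>-\infty\}.
\]
Fix a positive function $\phi$ with $\phi(\eps)\to\infty$ and $\eps\phi(\eps)\to0$ as $\eps\to0$, and put
\[
\M_\eps u(x)=2(n+2)\inf_{\substack{A\in\A\\ A\le\phi(\eps)I}}\ \dashint_{B_\eps(0)}\frac{u(x+Ay)-u(x)}{\eps^2}\,dy .
\]
Blanc, Charro, Manfredi, and Rossi \cite[Theorem 1.1]{BCMR} proved that
\begin{equation}\label{MV}
\lim_{\eps\to0}\M_\eps u(x)=F(D^2u(x))
\end{equation}
if $F$ is continuous on $\Gamma_\A$ and $u$ is a $C^2$ function whose Hessian takes values in $\Gamma_\A$. For viscosity solutions of $F(D^2u)=f$ they obtained the formula in the viscosity sense, that is, as a pair of inequalities for test functions. They asked when it holds for the solution itself.

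The viscosity interpretation is now available for very general consistent schemes, see \cite{dTRR}. The pointwise question is more delicate. For the Monge-Amp\`ere equation the formula can fail at individual points \cite{BCMR0}. Its analogue for $p$-harmonic functions holds everywhere in the plane \cite{LM,AL}, but not in higher dimensions \cite{ACP}. The natural general question is therefore whether the formula holds almost everywhere. The classical way to get such a statement is through twice differentiability almost everywhere. This is known for solutions of uniformly elliptic equations \cite{Tr}, for $k$-convex functions with $k>n/2$ \cite{CT}, and for some equations with interior gradient estimates, such as $\sigma_2=1$ \cite[Proposition 4.1]{SY}. It fails for $k$-convex functions with $k\le n/2$, which can equal $-\infty$ on a dense set.

We turn to our results. Throughout, we assume that the matrices in $\A$ have no common null vector, since otherwise $F$ is an operator in fewer variables. We call $F$ a \emph{Hessian operator} if $F(Q^tMQ)=F(M)$ for all orthogonal $Q$. The $k$-Hessians, the truncated Laplacians $\lambda_1+\dots+\lambda_k$, and the minimal Pucci operator are examples.

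We say that $u\in L^1_{\rm loc}(\Omega)$ is \emph{weakly $\A$-admissible} if there is $f\in C(\Omega)$ such that
\begin{equation}\label{adm}
\tr(A^tD^2u\,A)\ge f\quad\text{in the sense of distributions, for every }A\in\A .
\end{equation}
Such a function has a canonical upper semi-continuous representative, which we always use. For almost every $x$ there is a polynomial $P_x$ of degree at most two with
\begin{equation}\label{reg}
\dashint_{B_r(x)}|u-P_x|=o(r^2)\qquad\text{as }r\to0,
\end{equation}
see Section \ref{sec.prelim}. We then call $x$ a \emph{regular point} and write $D^2u(x)=D^2P_x$.

Condition \eqref{reg} alone does not control $\M_\eps u(x)$, because the ellipsoids $x+AB_\eps(0)$ may be arbitrarily thin and may point in any direction. Our first theorem overcomes this difficulty.

\begin{theorem}\label{thm.adm}
Assume that $F$ is a Hessian operator, or that $n\le5$. Let $u$ be weakly $\A$-admissible. Then, for almost every $x\in\Omega$,
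\begin{equation}\label{sandwich}
\lim_{\eta\searrow0}F(D^2u(x)-\eta I)\le\liminf_{\eps\to0}\M_\eps u(x)\le\limsup_{\eps\to0}\M_\eps u(x)\le F(D^2u(x)).
\end{equation}
In particular, \eqref{MV} holds at almost every point where $D^2u(x)$ is interior to $\Gamma_\A$. If $\A$ is bounded, or if $F=0$ on $\partial\Gamma_\A$, then \eqref{MV} holds almost everywhere in $\Omega$.
\end{theorem}

The $k$-Hessians $F=k\sigma_k^{1/k}$ have the required form and vanish on $\partial\Gamma_\A$, see \cite[Section 5]{BCMR}. Mollifications of $k$-convex functions are $k$-convex \cite{TW}. Hence, for all $1\le k\le n$, every $k$-convex $u\in L^1_{\rm loc}(\Omega)$ satisfies
\[
\lim_{\eps\to0}\M_\eps u(x)=k\,\sigma_k(D^2u(x))^{1/k}\qquad\text{for almost every }x .
\]
The restriction $n\le5$ for other operators enters only through Wolff's estimate for the Nikodym maximal function \cite{W}. Our proof gives Theorem \ref{thm.adm} for every $\A$ in any dimension in which the estimate \eqref{N} below holds. That estimate is a consequence of the Kakeya maximal conjecture.

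For solutions there is a second difficulty: we must show that $F(D^2u)=f$ at points where no test function is known to exist. The next theorem answers the question of \cite{BCMR} for Hessian operators. The set $\A$ may be unbounded and degenerate, and $F$ need not be continuous on $\Gamma_\A$.

\begin{theorem}\label{thm.sol}
Let $F$ be a Hessian operator, let $f\in C(\Omega)$, and let $u\in C(\Omega)$ be a viscosity solution of $F(D^2u)=f$. Then at every regular point, and so almost everywhere, we have $F(D^2u(x))=f(x)$ and
\begin{equation}\label{MVsol}
u(x)=\inf_{\substack{A\in\A\\ A\le\phi(\eps)I}}\ \dashint_{B_\eps(0)}u(x+Ay)\,dy-\frac{\eps^2}{2(n+2)}f(x)+o(\eps^2)\qquad\text{as }\eps\to0.
\end{equation}
If $F(I)>0$, then also $u(z)=P_x(z)+o(|z-x|^2)$ at every regular point $x$.
\end{theorem}

By the examples in \cite{BCMR0}, an exceptional set cannot be avoided. One might expect the symmetry of $F$ to be unnecessary, at least for bounded $\A$. This is not so.

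\begin{theorem}\label{thm.ex}
Let $n\ge12$. There is a compact set $\A$ of orthogonal projections with the following property. For every $\delta>0$ there are continuous $\mathbb Z^n$-periodic functions $u$ and $f$, and a set $E\subset[0,1]^n$ with $|E|>1-\delta$, such that $u$ is a viscosity solution of $F(D^2u)=f$ in $\R^n$ and
\[
\limsup_{\eps\to0}\M_\eps u(x)\ge f(x)+1\qquad\text{for every }x\in E .
\]
Moreover, $F(D^2u)\ge f+1$ almost everywhere in $E$.
\end{theorem}

Thus a viscosity solution of a concave equation with constant coefficients can violate both the mean-value formula and the equation on most of its domain. We do not know the least dimension in which this happens, nor whether it can happen with constant $f$.

For Hessian operators we compare a function with its reflections in the faces of a cube. This is an analytic relative of the mirror coupling of Lindvall and Rogers \cite{LR} and of the Ishii--Lions method \cite{IL}. The example uses fine periodic arrays of logarithmic poles. These are familiar from homogenization \cite{CM} and from the discontinuity of the complex Monge-Amp\`ere operator \cite{Ce}.

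Section \ref{sec.prelim} collects facts that hold for every $\A$. Theorems \ref{thm.adm}, \ref{thm.sol}, and \ref{thm.ex} are proved in Sections \ref{sec.adm}, \ref{sec.sol}, and \ref{sec.ex}, respectively.

\section{Preliminaries}\label{sec.prelim}

We write $B_r=B_r(0)$, $|A|^2=\tr(A^tA)$, and $L_Au=\tr(A^tD^2u\,A)$. The operator $F$ is nondecreasing, positively homogeneous, and superadditive.

As in \cite{BCMR}, a continuous function $u$ is a viscosity solution of $F(D^2u)=f$ if $F(D^2\varphi(x))\ge f(x)$ whenever $\varphi\in C^2$ touches $u$ from above at $x$, and $F(D^2\varphi(x))\le f(x)$ whenever $\varphi$ touches $u$ from below at $x$. The first condition implies \eqref{adm}. Indeed, the sup-convolutions of $u$ are semiconvex and satisfy $L_A\ge f-o(1)$ almost everywhere, hence in distributions; see also \cite{HL}.

We write $\Delta V\le\lambda$ in a convex open set if $V-\lambda|y|^2/(2n)$ is superharmonic or identically $+\infty$ there, and we interpret $\Delta V\ge\lambda$ similarly. If $V\ge0$ and $\Delta V\le\lambda$ in $B_{3\rho}(y_0)$, with $\lambda\ge0$, the mean-value inequality on balls of radius $2\rho$ gives
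\begin{equation}\label{super}
\dashint_{B_\rho(y_0)}V\le2^n\Big(\min_{\overline B_\rho(y_0)}V+\lambda\rho^2\Big).
\end{equation}

Let $u$ satisfy \eqref{adm}. Some finite sum $\sum A_j^2$, with $A_j\in\A$, is positive definite. Therefore, after a linear change of variables, $u+C|x|^2$ locally agrees almost everywhere with a subharmonic function. This determines the representative of $u$. Let $u_\delta$ be the mollification of $u$ by a kernel that is radial in the new variables. Then $F(D^2u_\delta)\ge f_\delta$, and locally $u_\delta+C\delta^2$ decreases to $u$ as $\delta\searrow0$. Consequently, for every ball $B\Subset\Omega$, every $z$, and every $A\in\A$,
\begin{equation}\label{slice}
\Delta_y\big[u(z+Ay)\big]\ge\inf_Bf\qquad\text{in }\{y:z+Ay\in B\}.
\end{equation}
If $F$ is a Hessian operator, \eqref{slice} also holds with $QA$ in place of $A$ for every orthogonal $Q$, because $L_{QA}u_\delta\ge F(Q^tD^2u_\delta\,Q)=F(D^2u_\delta)$.

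\begin{lemma}\label{lem.reg}
If $u$ is weakly $\A$-admissible, then almost every point is regular. At a regular point $x$ we have $u(x)=P_x(x)$ and $u(z)\le P_x(z)+o(|z-x|^2)$.
\end{lemma}

\begin{proof}
We may assume that $u+C|z|^2$ is subharmonic. Then $\nabla u$ is locally a smooth field plus the convolution of a finite measure with a kernel that is smooth away from the origin and homogeneous of degree $1-n$. Such convolutions are differentiable in the $L^1$ sense almost everywhere, by \cite[Theorem 3.4]{ABC} (for $n=1$, by Lebesgue's theorem on monotone functions). That is, for almost every $x$ there are $\xi$ and $M$ with
\[
\dashint_{B_r(x)}|\nabla u(z)-\xi-M(z-x)|\,dz=o(r).
\]
The matrix $M$ is symmetric, since $z\mapsto Mz$ is an $L^1$ limit of gradients. The Poincar\'e inequality, summed over dyadic radii, now gives \eqref{reg}.

Let $x$ be regular and $w=u-P_x$. The value $w(x)$ is the limit of the averages of $w$, so it vanishes. Since $\Delta w\ge-C$, for $|z-x|\le r$ and fixed $0<\kappa<1$ we have
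\[
w(z)\le\dashint_{B_{\kappa r}(z)}w+C\kappa^2r^2\le\kappa^{-n}o(r^2)+C\kappa^2r^2 .
\]
As $\kappa$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lem.easy}
If $u$ satisfies \eqref{adm}, then at every regular point
\[
f(x)\le\liminf_{\eps\to0}\M_\eps u(x)\le\limsup_{\eps\to0}\M_\eps u(x)\le F(D^2u(x)).
\]
\end{lemma}

\begin{proof}
We follow \cite[Section 4]{BCMR}. All the ellipsoids lie within distance $\eps\phi(\eps)$ of $x$, so \eqref{slice} and the mean-value inequality give the lower bound. A fixed $A\in\A$ satisfies $A\le\phi(\eps)I$ for small $\eps$, and
\begin{equation}\label{quad}
\dashint_{B_\eps}P_x(x+Ay)\,dy-P_x(x)=\frac{\eps^2}{2(n+2)}\tr(A^tD^2u(x)A).
\end{equation}
By Lemma \ref{lem.reg}, $\limsup\M_\eps u(x)\le\tr(A^tD^2u(x)A)$. It remains to take the infimum over $A$.
\end{proof}

\section{Weakly admissible functions}\label{sec.adm}

Theorem \ref{thm.adm} rests on the fact that \eqref{reg} persists, uniformly, on all the ellipsoids determined by $\A$. We first prove two lemmas, one for each hypothesis of the theorem.

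\subsection{Hessian operators}

\begin{lemma}\label{lem.refl}
Let $|A|=1$ and $\Lambda\ge0$. Let $v\ge0$ be lower semi-continuous in $B_{4n}$. Suppose that $\Delta_y[v(z+QAy)]\le\Lambda$, where defined, for all $z$ and all orthogonal $Q$. Then
\[
\min_{|y|\le2n}v(Ay)\le C(n)\Big(\dashint_{B_2}v+\Lambda\Big).
\]
\end{lemma}

\begin{proof}
Let $m\ge0$ be any finite number not exceeding the left-hand side. Take an orthonormal basis $e_1,\dots,e_n$, a number $0<\tau\le1$, and the open cube $K=\{z:|\langle z,e_i\rangle|<\tau\text{ for all }i\}$. Let $\sigma_1,\dots,\sigma_{2n}$ be the reflections in its faces. On the closure of $D=\{y\in B_{2n}:Ay\in K\}$ consider
\[
S(y)=\sum_{i=1}^{2n}v(\sigma_i(Ay)),\qquad H(y)=m\Big(1-\frac{|y|^2+n^2-n|Ay|^2}{4n^2}\Big).
\]
Then $\Delta S\le2n\Lambda$, and $H$ is harmonic because $|A|=1$. Since $|Ay|^2\le n$ in $\overline D$, we have $H\le m(1-|y|^2/(4n^2))$ there.

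Let $y\in\partial D$. If $|y|=2n$, then $H(y)\le0\le S(y)$. Otherwise $Ay\in\partial K$ is fixed by one of the reflections, and $S(y)\ge v(Ay)\ge m\ge H(y)$. The minimum principle for $S-H+\Lambda(4n^2-|y|^2)$ yields
\[
\frac34m\le S(0)+4n^2\Lambda=\sum_{i=1}^n\big(v(2\tau e_i)+v(-2\tau e_i)\big)+4n^2\Lambda .
\]
We conclude by averaging over all orthonormal bases, and over $\tau$ with weight $n\tau^{n-1}$.
\end{proof}

\subsection{General operators}

For $0<\delta\le1$ and $r>0$, let $N_{\delta,r}g(x)$ be the supremum of the averages of $|g|$ over the $\delta r$-neighborhoods of the diameters of $B_r(x)$. This is the Nikodym maximal function. The estimate we need is that, for some $1\le p<\infty$ and some $0\le\beta<2$,
\begin{equation}\label{N}
\int_{\R^n}(N_{\delta,r}g)^p\le C\delta^{-\beta}\int_{\R^n}|g|^p\qquad\text{for all }g\text{ and all }0<\delta\le1 .
\end{equation}
By scaling, this does not depend on $r$. Wolff \cite{W} proved the inequality for $p=(n+2)/2$ and every $\beta>(n-2)/2$; the case $n=2$ is due to C\'ordoba \cite{Co}. Hence \eqref{N} holds for $2\le n\le5$. (For $n=1$ every $F$ is a Hessian operator.) In any dimension, the Kakeya maximal conjecture implies the inequality for $p=n$ and every $\beta>0$, see \cite{Tao}.

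\begin{lemma}\label{lem.nik}
Assume \eqref{N} and let $u$ be weakly $\A$-admissible. Almost every regular point $x$ has the following property. Given $\gamma>0$, for all small $r$, every segment of length $\gamma r$ contained in a diameter of $B_r(x)$ has a point at which $|u-P_x|\le\gamma r^2$.
\end{lemma}

\begin{proof}
The property is local and invariant under linear changes of variables, and it suffices to check it for dyadic $r$. We may thus assume that $u+C|z|^2$ is subharmonic and that $\nu=|\Delta u|$ is a finite measure. Let $\nu^*$ be its Hardy--Littlewood maximal function. It is enough to treat almost every point of $G=\{\nu^*\le L\}$ for each fixed $L$.

Fix $\beta<\alpha<2$. For dyadic $\delta,r\le1$ put
\[
Z_{\delta,r}=\{z:\nu^*(z)>\delta^{-\alpha},\ \delta r\le\dist(z,G)\le2r\},\qquad g_\delta=\sup_rN_{\delta,r}\mathbf 1_{Z_{\delta,r}} .
\]
For fixed $\delta$, a point belongs to at most $C\log(2/\delta)$ of these sets. By \eqref{N} and the weak type $(1,1)$ inequality,
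\[
\int g_\delta^p\le C\delta^{-\beta}\sum_r|Z_{\delta,r}|\le C\delta^{\alpha-\beta}\log(2/\delta).
\]
Therefore $\sum_\delta g_\delta<\infty$ almost everywhere. Let $x\in G$ be a regular point where this sum is finite.

Call a point $z$ on a given diameter of $B_r(x)$ \emph{$\delta$-bad} if $\nu(B_{\delta r}(z))>3^n\delta^{-\alpha}|B_{\delta r}|$. In that case $\nu^*>\delta^{-\alpha}$ on $B_{2\delta r}(z)$. If $\delta^{-\alpha}\ge L$, this ball misses $G$, and so $B_{\delta r}(z)\subset Z_{\delta,r}$. By Fubini's theorem, the $\delta$-bad points have length at most $Crg_\delta(x)$. Hence, if $\delta_0$ is dyadic and small enough, independently of $r$, every subsegment of length $\gamma r$ contains a point $z$ that is not $\delta$-bad for any $\delta\le\delta_0$. At this point,
\[
\Big|u(z)-\dashint_{B_{\delta_0r}(z)}u\Big|\le C\int_0^{\delta_0r}\frac{\nu(B_t(z))}{t^{n-1}}\,dt\le C\sum_{\delta\le\delta_0}\delta^{2-\alpha}r^2\le C\delta_0^{2-\alpha}r^2 .
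\]
By \eqref{reg}, the average on the left differs from $P_x(z)$ by at most $\delta_0^{-n}o(r^2)+C\delta_0^2r^2$. We take first $\delta_0$ and then $r$ small.
\end{proof}

\subsection{Averages over ellipsoids}

\begin{proposition}\label{prop}
Assume that $F$ is a Hessian operator or that \eqref{N} holds. If $u$ is weakly $\A$-admissible, then for almost every $x$,
\[
\lim_{\eps\to0}\ \sup_{\substack{A\in\A\\ A\le\phi(\eps)I}}\ \frac1{\eps^2(1+|A|^2)}\dashint_{B_\eps}|u-P_x|(x+Ay)\,dy=0 .
\]
\end{proposition}

\begin{proof}
Let $x$ be a regular point, chosen as in Lemma \ref{lem.nik} if $F$ is not a Hessian operator. We take $x=0$ and $P=P_x$. Given $0\ne A\in\A$ with $A\le\phi(\eps)I$, put $r=\eps|A|$ and $\lambda=\eps^2+r^2$. Note that $r\le\sqrt n\,\eps\phi(\eps)\to0$. By \eqref{reg} and Lemma \ref{lem.reg} there is $\omega=\omega(\eps)\to0$, independent of $A$, such that
\[
v=P-u+\omega r^2\ge0\ \text{ in }B_{4r},\qquad\dashint_{B_{4r}}v\le2\omega r^2 .
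\]
The function $V(y)=v(\eps Ay)$ is nonnegative in $B_4$, and $\Delta V\le C\lambda$ by \eqref{slice}. Here and below $C$ is independent of $A$, $\eps$, and $\kappa$.

Fix $0<\kappa<1/2$. We claim that for small $\eps$, uniformly in $A$,
\begin{equation}\label{claim}
\min_{\overline B_\kappa(y_0)}V\le C\kappa^2\lambda\qquad\text{for all }y_0\in B_2 .
\end{equation}
If $F$ is a Hessian operator, we apply Lemma \ref{lem.refl} to $A/|A|$ and $z\mapsto v(\eps Ay_0+\kappa rz/(2n))$, with $\Lambda=C\kappa^2\lambda$. It bounds the minimum by $C(\kappa^{-n}\omega r^2+\kappa^2\lambda)$, which gives \eqref{claim}.

In the other case, we move from $y_0$ along an eigenvector for the largest eigenvalue of $A$ to find $y'\in\overline B_{\kappa/2}(y_0)$ with $|Ay'|\ge\kappa|A|/(2\sqrt n)$. The points $ty'$, $1\le t\le1+\kappa/6$, lie in $\overline B_\kappa(y_0)$. Their images under $\eps A$ form a segment of length at least $\kappa^2r/(12\sqrt n)$ in a diameter of $B_{4r}$. By Lemma \ref{lem.nik}, $|u-P|\le\kappa^2r^2$ somewhere on this segment, and \eqref{claim} follows again.

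By \eqref{super} and \eqref{claim}, the average of $V$ over $B_\kappa(y_0)$ is at most $C\kappa^2\lambda$. Integrating over $y_0\in B_2$, we get $\dashint_{B_1}V\le C\kappa^2\lambda$. Since $|u-P|\le v+\omega r^2$ and $\kappa$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.adm}]
Let $x$ be as in Proposition \ref{prop}, and let $M=D^2u(x)$ and $\eta>0$. By \eqref{quad}, for small $\eps$,
\[
\M_\eps u(x)\ge\inf_{A\in\A}\big(\tr(A^tMA)-\eta(1+|A|^2)\big)=F(M-\eta I)-\eta .
\]
Together with Lemma \ref{lem.easy}, this proves \eqref{sandwich}. The concave function $F$ is continuous in the interior of $\Gamma_\A$, which is all of $S^n(\R)$ when $\A$ is bounded.

Finally, suppose that $\A$ is unbounded and $F=0$ on $\partial\Gamma_\A$. Since $F(-I)=-\infty$, for each $N\in\Gamma_\A$ there is $t\ge0$ with $N-tI\in\partial\Gamma_\A$. Thus $F\ge0$ on $\Gamma_\A$. It follows that $F(D^2u_\delta)\ge0$, so \eqref{adm} holds with $f=0$. At a regular point Lemma \ref{lem.easy} gives $M\in\Gamma_\A$, and it gives $\M_\eps u(x)\to0=F(M)$ if $M\in\partial\Gamma_\A$.
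\end{proof}

\section{Viscosity solutions of Hessian equations}\label{sec.sol}

In this section $F$, $f$, and $u$ are as in Theorem \ref{thm.sol}. The same reflections now turn an integral bound into a pointwise one.

\begin{lemma}\label{lem.max}
Let $B\Subset\Omega$ be a ball and let $b\ge0$ satisfy
\begin{equation}\label{strict}
\tfrac12\inf_Bf+bF(I)>\sup_Bf .
\end{equation}
Let $P$ be a polynomial of degree at most two, with Hessian $M$. If $v=P-u\ge0$ in $B_{(2+\sqrt n)s}(z)\Subset B$, then
\[
v(z)\le\Big(1-\frac1{4n}\Big)\sup_{B_{\sqrt ns}(z)}v+\frac12\dashint_{B_{2s}(z)}v+n(|M|+b)s^2 .
\]
\end{lemma}

\begin{proof}
Let $K$ be a cube with center $z$, side $2\tau\le2s$, and any orientation. Let $\sigma_i$ be the reflections in its faces, and $Q_i$ their linear parts. Put $C_0=|M|+b$ and, for small $\delta$,
\[
\varphi=P-\frac1{4n}\sum_{i=1}^{2n}(P-u_\delta)\circ\sigma_i+C_0|\cdot-z|^2 .
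\]
Then $D^2\varphi\ge\frac1{4n}\sum_iQ_i^t(D^2u_\delta\circ\sigma_i)Q_i+bI$. By superadditivity, the invariance of $F$, and \eqref{strict}, we have $F(D^2\varphi)>f$ in $K$. Since $u$ is a supersolution, $\varphi-u$ attains its maximum over $\overline K$ on $\partial K$.

Let $\delta\to0$ and write $T=\frac1{4n}\sum_iv\circ\sigma_i$. We obtain
\[
v(z)-T(z)\le\max_{\partial K}(v-T)+nC_0s^2 .
\]
Each point of $\partial K$ is fixed by some $\sigma_i$, so $T\ge v/(4n)$ on $\partial K$. Averaging over orientations and over $\tau$, as in Lemma \ref{lem.refl}, replaces $T(z)$ by $\frac12\dashint_{B_{2s}(z)}v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sol}]
Let $x=0$ be a regular point, $P=P_x$, and $M=D^2P$. By Lemma \ref{lem.easy}, both $F(M)=f(0)$ and \eqref{MVsol} follow once we show that $F(M)\le f(0)$. If $F(I)=0$ and $f(0)\ge0$, this is clear from $F(M)\le|M|F(I)=0$. Otherwise $F(I)>0$ or $f(0)<0$, and \eqref{strict} holds for some $b$ and some ball $B$ around the origin. We prove that in this case $u(z)=P(z)+o(|z|^2)$.

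Choose $\omega=\omega(r)\to0$ such that $v=P-u+\omega r^2$ is nonnegative in $\overline B_{2r}$ and $\dashint_{B_{2r}}v\le2\omega r^2$. Let $z_0\in B_{2r}$ maximize $(2r-|z|)^nv(z)$, and put $d=2r-|z_0|$ and $s=\vartheta d$. Then
\[
v\le(1-\sqrt n\,\vartheta)^{-n}v(z_0)\qquad\text{in }B_{\sqrt ns}(z_0).
\]
If $\vartheta=\vartheta(n)$ is small, the first term on the right in Lemma \ref{lem.max} can be absorbed, and
\[
d^nv(z_0)\le C\int_{B_{2r}}v+Cd^{n+2}\le Cr^{n+2}.
\]
Hence $v\le Cr^2$ in $B_r$, so that $\ell=\limsup_{z\to0}(P-u)^+(z)/|z|^2$ is finite.

We apply Lemma \ref{lem.max} again, with $|z|=r$ and $s=\vartheta r$ for any small $\vartheta>0$. The integral term is $o(r^2)$, and letting $r\to0$ gives
\[
\ell\le\Big(1-\frac1{4n}\Big)(1+\sqrt n\,\vartheta)^2\ell+C\vartheta^2 .
\]
Letting $\vartheta\to0$, we find $\ell=0$. With Lemma \ref{lem.reg}, this proves $u(z)=P(z)+o(|z|^2)$.

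Such an expansion yields a $C^2$ function that touches $u$ from below at the origin and has Hessian exactly $M$ there, see \cite[Section 2]{CIL}. Therefore $F(M)\le f(0)$.
\end{proof}

\section{An example in dimension twelve}\label{sec.ex}

Write $\R^n=\C^2\times\C^2\times\C^2\times\R^{n-12}$ and let
\[
\A=\big\{\Pi_1\oplus\Pi_2\oplus\Pi_3\oplus I:\ \Pi_i\text{ is the orthogonal projection onto a complex line in }\C^2\big\}.
\]
We work on the torus $\mathbb T^n=\R^n/\mathbb Z^n$, with $v=-u$ and the operator
\[
\mathcal Lv=\max_{A\in\A}L_Av=-F(-D^2v).
\]

\subsection{Reduction to a first-order problem}

Let $G\ge0$ be a periodic function on $\C$ with $\Delta G=1-\sum_{a\in\mathbb Z+i\mathbb Z}\delta_a$. It has positive logarithmic poles at the lattice points and is smooth elsewhere. For $k\ge1$ let $(z_1,z_2)$ be the coordinates in the factor $\C^2$ whose index is congruent to $k$ modulo $3$, and set
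\[
s_k=\ell_k^2\big(G(z_1/\ell_k)+G(z_2/\ell_k)\big).
\]
The integers $1/\ell_k$ will be chosen later. Each $s_k:\mathbb T^n\to[0,\infty]$ is continuous and has integral $C\ell_k^2$. Where it is finite, $L_As_k=1$ for every $A\in\A$.

Three consecutive functions $s_k$ depend on different factors. Hence, for smooth $\Phi$,
\begin{equation}\label{chain}
L_A\,\Phi(s_k,s_{k+1},s_{k+2})=\sum_{i=1}^3\partial_i\Phi+\sum_{i=1}^3a_i\,\partial_i^2\Phi,\qquad a_i=|A\nabla s_{k+i-1}|^2 .
\end{equation}
Every vector in $\C^2$ is orthogonal to some complex line, so at each point there is $A\in\A$ with $a_1=a_2=a_3=0$. Thus, if $\Phi$ is concave in each variable separately, $\mathcal L$ acts on it as the first-order operator $\partial_1+\partial_2+\partial_3$.

We will also use that, for all $\eps>0$ and $A\in\A$,
\begin{equation}\label{avg}
\dashint_{B_\eps}s_k(x+Ay)\,dy\le s_k(x)+C\ell_k^2 .
\end{equation}
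Indeed, multiplication by $e^{i\vartheta}$ in $\C^6$ commutes with $A$ and preserves $B_\eps$. So it suffices to bound the mean of $G$ over a circle of center $z$ and radius $R$ by $G(z)+C$. For $R\le1$ this follows from $\Delta G\le1$. For $R\ge1$ it follows because $G$ has uniformly bounded integrals over the arcs of length at most one.

Fix a smooth even convex function $\zeta$ with $\zeta(\tau)=|\tau|$ for $|\tau|\ge1$, and define the regularized minimum
\[
\mu_h(a,b)=\frac{a+b}2-\frac h2\,\zeta\Big(\frac{a-b}h\Big).
\]
It is concave, and its two partial derivatives are nonnegative with sum $1$. It lies between $\min(a,b)-h/2$ and $\min(a,b)$, and equals $\min(a,b)$ when $|a-b|\ge h$.

By \eqref{chain}, $\mathcal L\mu_h(s_k,s_{k+1})=1$ away from the poles. We will repeatedly replace this function, on most of the torus, by a regularized minimum of $s_{k+1}$ and $s_{k+2}$. Each replacement changes the value of $\mathcal L$ very little, but in the limit the term is no longer seen by the averages. The next lemma performs one replacement.

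\begin{lemma}\label{lem.switch}
For every $0<\eta<1$ there is $K=K(\eta)>0$ with the following property. Let $0<h\le1$, $m(t)=\mu_1(t_1,t_2)$, and $\tilde m(t)=\mu_h(t_2,t_3)$. There is a smooth function $\Theta$ on $[0,\infty)^3$ such that
\begin{enumerate}
\item[(i)] $\Theta=\tilde m-m+\eta(t_1+t_2+t_3)$ for $|t|\le1$;
\item[(ii)] $\partial_i^2(m+\Theta)\le0$ for $i=1,2,3$;
\item[(iii)] $|\sum_i\partial_i\Theta|\le C\eta$ and $|\nabla\Theta|\le C$, with $C$ an absolute constant;
\item[(iv)] $\Theta\ge\eta|t|/2-K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $r=|t|$. Let $\chi_0:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For large $L$ put $\chi=\chi_0(L^{-1}\log(r/3))$. The derivatives of $\chi$ vanish outside the shell $3\le r\le3e^L$, and $r|\nabla\chi|+r^2|D^2\chi|\le C/L$.

Fix $i$ and let $\tau=(1-t_i^2/r^2)^{1/2}$, so that $t_j\le r\tau$ for $j\ne i$. Both $m$ and $\tilde m$ lie between $-1$ and $r\tau$. If $r\ge3$ and $\tau\le1/2$, then $t_i-t_j\ge(\sqrt3-1)r/2>1$ for $j\ne i$, and so $\partial_im=\partial_i\tilde m=0$. Hence in the shell
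\[
|\tilde m-m|\le r\tau+1,\qquad|\partial_i(\tilde m-m)|\le2\tau .
\]
Since $m$ and $\tilde m$ are concave, in the shell we have
\[
\partial_i^2\big[(1-\chi)m+\chi\tilde m\big]\le\frac{C_1}L\Big(\frac\tau r+\frac1{r^2}\Big)\le\frac{\eta\tau^2}{8r}+e(r),\qquad e(r)=\frac{2C_1^2}{\eta L^2r}+\frac{C_1}{Lr^2}.
\]
Outside the shell the left-hand side is nonpositive.

Take $L\ge1/\eta$ so large that $e(r)\le\eta/(8r)$ for $r\ge3$ and $\int_3^{3e^L}e(r)\,dr<\eta/8$. There is then a smooth convex function $\psi$ that vanishes on $[0,1]$, satisfies $0\le\psi'\le\eta/2$, and has $\psi'\ge\eta/4$ and $\psi''\ge e$ on $[3,3e^L]$. The function $\psi(|t|)$ is convex, and in the shell
\[
\partial_i^2\psi(|t|)=(1-\tau^2)\psi''+\frac{\tau^2\psi'}r\ge e(r)+\frac{\eta\tau^2}{8r}.
\]
Therefore
\[
\Theta=\chi(\tilde m-m)+\eta(t_1+t_2+t_3)-\psi(|t|)
\]
satisfies (i) and (ii). Property (iii) holds because $\sum_i\partial_i(\tilde m-m)=0$ and $|\nabla\chi|\,|\tilde m-m|\le C/L$. Property (iv) holds with $K=3e^L+1$.
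\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{thm.ex}]
\emph{Step 1: the parameters.} Let $K_k=K(2^{-k})$ and $R_k=2^{k+1}(K_k+8)$. Start with $h_0=\eps_0=1$ and $U_1=\mathbb T^n$. Given the open set $U_k$, we make the following choices, in this order.
\begin{enumerate}
\item[(a)] An open set $U_k'\Subset U_k$ with $|U_k\setminus U_k'|<2^{-k-1}\delta$, and $0<\eps_k<\eps_{k-1}/2$ such that $\overline B_{\eps_k}(x)\subset U_k$ for all $x\in U_k'$.
\item[(b)] A smooth function $\rho_k\ge0$ that vanishes on $U_k'$ and equals $K_k+8$ outside a compact subset of $U_k$.
\item[(c)] A number $h_k>0$ such that
\[
R_kh_k<\frac{h_{k-1}}2,\qquad(K_k+6)h_k\le2^{-k}\eps_k^2,\qquad h_k\big(|D^2\rho_k|+|\nabla\rho_k|^2\big)\le2^{-k}.
\]
\item[(d)] A period $\ell_k$ so small that $\ell_k^2\le h_k$ and $|\{s_k\ge h_k/2\}|<2^{-k-1}\delta$.
\end{enumerate}
We then set $U_{k+1}=U_k'\cap\{s_k<h_k/2\}$. The set $E=\bigcap_kU_k$ has measure greater than $1-\delta$.

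\emph{Step 2: the functions.} Let $\theta(\tau)=\mu_1(\tau-6,0)$. This function is concave, $0\le\theta'\le1$, $\theta(\tau)=\tau-6$ for $\tau\le5$, and $\theta(\tau)=0$ for $\tau\ge7$. Let $\Theta_k$ be given by Lemma \ref{lem.switch} with $\eta=2^{-k}$ and $h=h_{k+1}/h_k$. Define
\[
m_k=\mu_{h_k}(s_k,s_{k+1}),\qquad t^k=\frac{(s_k,s_{k+1},s_{k+2})}{h_k},\qquad w_k=h_k\,\theta\big(\Theta_k(t^k)+\rho_k\big),
\]
and
\[
v_1=\theta(m_1),\qquad v_{k+1}=v_k+w_k .
\]
The function $v_1$ extends smoothly across the poles, near which it equals $\theta(s_1)$, $\theta(s_2)$, or $0$. By (iv), $w_k$ vanishes where $|t^k|\ge R_k$ and where $\rho_k\ge K_k+7$. So $w_k$ also extends smoothly, and its support is contained in
\[
W_k=U_k\cap\{s_k<h_{k-1}/2,\ s_{k+1}<h_{k-1}/2\}.
\]
Moreover $|w_k|\le(K_k+6)h_k$. Hence $v_k$ converges uniformly to a continuous function $v$, and
\begin{equation}\label{tail}
|v-v_k|\le2^{1-k}\eps_k^2 .
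\end{equation}

We have
\begin{equation}\label{tele}
v_k=m_k+\sum_{j<k}2^{-j}(s_j+s_{j+1}+s_{j+2})+\text{const}\qquad\text{in }W_k .
\end{equation}
This is clear for $k=1$. In $W_{k+1}\subset W_k$ we have $\rho_k=0$, and all the entries of $t^k$ are less than $1/2$. By (i), $\Theta_k(t^k)<5$ there, and
\[
w_k=m_{k+1}-m_k+2^{-k}(s_k+s_{k+1}+s_{k+2})-6h_k .
\]
So \eqref{tele} follows by induction. By \eqref{chain} and \eqref{tele},
\[
\mathcal Lv_k=\gamma_k:=1+3\sum_{j<k}2^{-j}\qquad\text{in }W_k .
\]

\emph{Step 3: the equation.} We claim that $|\mathcal Lv_{k+1}-\mathcal Lv_k|\le C2^{-k}$ on $\mathbb T^n$. Only the support of $w_k$ needs to be considered, and there $s_1,\dots,s_{k+2}$ are finite. With $a_i$ as in \eqref{chain} and $m$ as in Lemma \ref{lem.switch}, formula \eqref{tele} gives
\[
\begin{split}
L_Av_{k+1}={}&\gamma_k+\theta'\Big(\sum_i\partial_i\Theta_k+h_kL_A\rho_k\Big)+\frac1{h_k}\sum_ia_i\big(\partial_i^2m+\theta'\,\partial_i^2\Theta_k\big)\\
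&+\frac{\theta''}{h_k}\Big|\sum_i\partial_i\Theta_k\,A\nabla s_{k+i-1}+h_kA\nabla\rho_k\Big|^2 .
\end{split}
\]
The second term is $O(2^{-k})$, by (iii) and (c). The third is nonpositive, by (ii) and the identity
\[
\partial_i^2m+\theta'\,\partial_i^2\Theta_k=(1-\theta')\,\partial_i^2m+\theta'\,\partial_i^2(m+\Theta_k).
\]
The fourth is nonpositive as well. If we choose $A$ with $a_1=a_2=a_3=0$, the third term vanishes and the fourth is $O(h_k|\nabla\rho_k|^2)=O(2^{-k})$. This proves the claim.

Thus the continuous functions $\mathcal Lv_k$ converge uniformly to some $g$. Since $F$ is continuous, the stability of viscosity solutions shows that $u=-v$ solves $F(D^2u)=f$ with $f=-g$. As $E\subset W_k$ for all $k$ and $\gamma_k\to4$, we have
\[
f=-4\qquad\text{on }E .
\]

\emph{Step 4: the mean values.} Let $k\ge3$. In $U_k$ we have $\rho_j=0$ and $s_j<h_j/2$ for all $j<k$. Hence $v_k=\Phi_k(s_1,\dots,s_{k+1})$ there, where $\Phi_k$ is given by the formulas of Step 2 with every $\rho_j$ replaced by zero. The last two variables occur only in $w_{k-2}$ and $w_{k-1}$. By (iii), the derivatives of $\Phi_k$ in these variables are bounded independently of $k$. The computation that led to \eqref{tele} also applies when these two variables are set equal to zero, and gives
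\[
\Lambda_k:=\Phi_k(s_1,\dots,s_{k-1},0,0)=\sum_{j<k}\lambda_js_j+\text{const}\quad\text{in }U_k,\qquad\lambda_j=\sum_{i=\max(1,j-2)}^j2^{-i}.
\]
Consequently, in $U_k$,
\[
|v_k-\Lambda_k|\le C(s_k+s_{k+1}),\qquad L_A\Lambda_k=\sum_{j<k}\lambda_j=3+O(2^{-k})\quad\text{for all }A\in\A .
\]

Let $x\in E$. Then $x+AB_{\eps_k}\subset U_k$ by (a). By \eqref{avg}, (c), and (d), both the value of $s_k+s_{k+1}$ at $x$ and its mean over this ellipsoid are at most $Ch_k\le C2^{-k}\eps_k^2$. Combining these facts with \eqref{tail}, we get
\[
\dashint_{B_{\eps_k}}v(x+Ay)\,dy-v(x)=\frac{\eps_k^2}{2(n+2)}\big(3+O(2^{-k})\big),
\]
uniformly in $A\in\A$. Therefore $\M_{\eps_k}u(x)\to-3=f(x)+1$. By Lemma \ref{lem.easy}, $F(D^2u)\ge f+1$ at every regular point of $E$.
\end{proof}

\end{document}
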